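\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal hyperplane tessellations of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every convex body $K$ in $\R^n$ and every $m \ge n$, we determine how small the cells
of a tessellation of $K$ by $m$ hyperplanes can be made. Size may be measured by volume or by
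covering numbers in any norm, and the answer is exact up to an absolute constant factor per dimension.
No arrangement does better than a suitable grid whose directions are drawn from a $1/2$-stable law.
For $m \ge n^{3/2}$, the largest cell of an optimal tessellation has relative volume
$\Theta(s(K)\,n/m)^n$, where $s(K)$ is the constant of $K$ in the slicing problem for arbitrary measures.
As an application, cutting the unit ball of a normed space into cells of diameter $\delta$ takes
$\Theta(n^{3/2}/\delta)$ hyperplanes in the worst case. The Euclidean sphere takes $\Theta(n/\delta)$.
We also show that dimension reduction of a symmetric convex body by hyperplanes can always be
converted into a linear dimension reduction into $\ell_{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose we are given a convex body $K$ in $\R^n$ and may place $m$ affine hyperplanes
$\{x: \ip{a_i}{x} = t_i\}$ wherever we wish. They divide $K$ into {\em cells}, the nonempty
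subsets of $K$ on which the vector of signs $\sign(\ip{a_i}{x} - t_i)$ takes a given value.
How small can we make the largest cell? In the language of information theory, we are designing
$m$ one-bit linear measurements of an unknown signal $x \in K$, and the cell of $x$ is the
uncertainty that remains after the measurements are read.

Plan and Vershynin \cite{PV} bounded the cells produced by Gaussian hyperplanes. To compare
these with arbitrary hyperplanes, they counted cells. For $m \ge n$ there are at most $(em/n)^n$ cells
of positive volume, so some cell $Q$ satisfies
\begin{equation} \label{eq:counting}
\Big( \frac{|Q|}{|K|} \Big)^{1/n} \ge \frac{n}{em},
\end{equation}
where $|\cdot|$ denotes volume. We will see that \eqref{eq:counting} can be off by a factor of order $\sqrt n$.
The true answer is governed by the following class of sets.

\begin{definition}[Stable bodies] \label{def:stable}
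A {\em stable gauge} on $\R^n$ is a function of the form
$$
\phi(x) = \int_{S^{n-1}} |\ip{a}{x}|^{1/2} \, d\mu(a),
$$
where $\mu$ is a finite positive measure whose support spans $\R^n$. The set $L = \{\phi \le 1\}$
is called a {\em stable body}, and we write $\|x\|_L = \phi(x)^2$.
Given a convex body $K$ and a number $m$, we call a stable body $L$ {\em admissible} if
$$
K - K \subseteq \frac{m}{n} \, L.
$$
\end{definition}

Stable bodies are thus the unit balls of $n$-dimensional subspaces of $L_{1/2}$. They are compact, symmetric
and star-shaped, but need not be convex. The class is invariant under invertible linear maps.
Since $L_q$ embeds isometrically into $L_{1/2}$ for $1 \le q \le 2$, it contains the unit balls of all
$n$-dimensional subspaces of these spaces, among them ellipsoids and cross-polytopes.

Our main result says that admissible bodies describe both what $m$ hyperplanes can achieve and what they cannot.

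\begin{theorem}[Optimal tessellations] \label{thm:main}
Let $K$ be a convex body in $\R^n$ and let $m \ge n$.
\begin{enumerate}[(a)]
\item For every admissible body $L$ there is an arrangement of $m$ hyperplanes, each of whose cells
is contained in a translate of $(K-K) \cap CL$.
\item For every arrangement of $m$ hyperplanes there is an admissible body $L$ with the following
property. For every probability measure $\pi$ on $(K-K) \cap L$, one can find a cell $Q$ and a vector
$z \in \R^n$ such that
$$
\pi(Q + z) \ge e^{-Cn}.
$$
\end{enumerate}
The constant $C$ is absolute.
\end{theorem}

\begin{remark}[Stable grids are optimal]
The arrangement in (a) is a grid. It consists of $O(n)$ families of equally spaced parallel hyperplanes,
with normals sampled from a $1/2$-stable distribution. The substance of the theorem is part (b), which makes
no assumption on the hyperplanes. The body $L$ is chosen before the measure $\pi$. So one grid
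competes with the given arrangement in all the senses of size considered below.
\end{remark}

\subsection{Volume and entropy of cells}

Define
$$
\rho(K,m) = \inf \max_Q \Big( \frac{|Q|}{|K|} \Big)^{1/n},
$$
where the infimum is over all arrangements of $m$ hyperplanes and the maximum is over the cells.
Let $N(Q,B)$ denote the least number of translates of $B$ that cover $Q$.

\begin{corollary}[Size of the largest cell] \label{cor:size}
Let $K$ be a convex body in $\R^n$ and let $m \ge n$. Then
\begin{equation} \label{eq:volume}
\rho(K,m) \asymp \inf_{L} \Big( \frac{|(K-K) \cap L|}{|K|} \Big)^{1/n}.
\end{equation}
Moreover, for every symmetric convex body $B$ in $\R^n$,
\begin{equation} \label{eq:entropy}
\Big| \inf \max_Q \log N(Q,B) - \inf_L \log N\big( (K-K) \cap L, B \big) \Big| \le Cn.
\end{equation}
In both formulas $L$ ranges over the admissible bodies. The first infimum in \eqref{eq:entropy} is over
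all arrangements of $m$ hyperplanes.
\end{corollary}

When $B$ is the Euclidean ball of radius $\delta$, the first quantity in \eqref{eq:entropy} measures the information
that is still missing, in the worst case, for locating $x \in K$ within distance $\delta$.
The corollary determines it up to $O(1)$ bits per coordinate, for all $K$, $m \ge n$ and $\delta$.

\subsection{Tessellations and the slicing problem}

For large $m$, formula \eqref{eq:volume} reduces to a single affine invariant, the outer volume ratio
$$
v(K) = \inf \Big\{ \Big( \frac{|L|}{|K|} \Big)^{1/n} : \; L \supseteq K-K \text{ is a stable body} \Big\}.
$$
This invariant has a dual description. Let $s(K)$ be the supremum of the numbers $\beta$ for which some affine image of $K$
of volume $1$ supports a random vector $Y$ such that every marginal $\ip{\theta}{Y}$, $\theta \in S^{n-1}$,
has density at most $1/\beta$. This is an affinely invariant version of the constant in
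Koldobsky's slicing problem for arbitrary measures \cite{Ko}.

\begin{theorem}[The correction to the counting bound] \label{thm:slicing}
For every convex body $K$ in $\R^n$ and every $m \ge n^{3/2}$,
$$
\rho(K,m) \asymp \frac{n}{m} \, v(K) \asymp \frac{n}{m} \, s(K).
$$
\end{theorem}

For example, $v(K) \le C$ for simplices and, by Lozanovskii's theorem, for unconditional bodies: in these cases
$K-K$ lies in a cross-polytope of volume at most $C^n|K|$. For such bodies \eqref{eq:counting} is sharp.
Ellipsoids could not serve in place of stable bodies here, since every ellipsoid containing a
cross-polytope $K$ has volume at least $(c\sqrt n)^n |K|$.

\begin{remark}[Typical cells]
The factor $s(K)$ is caused by the requirement that {\em all} cells be small. Let $X$ be uniform in $K$, and choose
coordinates in which $X$ has identity covariance. Cut each axis into $q$ intervals of equal probability.
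By the data processing inequality, the Shannon entropy of the cell of $X$ is at least
$n \log q - \frac n2 \log (2\pi e) + \log |K|$.
Klartag and Lehec's solution of Bourgain's slicing problem \cite{KLe} states that $|K| \ge c^n$ in these coordinates.
So the cell of a typical point attains \eqref{eq:counting}, in geometric mean, for every $K$.
\end{remark}

\subsection{Diameter of cells}

Let $K$ be the unit ball of a norm on $\R^n$. Denote by $m(K,\delta)$ the least number of hyperplanes that
cut $K$ into cells of diameter at most $\delta$ in this norm.

\begin{theorem}[Cells of small diameter] \label{thm:diameter}
Let $0 < \delta \le c$.
\begin{enumerate}[(a)]
\item The maximum of $m(K,\delta)$ over all norms on $\R^n$ is of order $n^{3/2}/\delta$.
\item For the Schatten $q$-norm on real $d \times d$ matrices, $1 \le q \le 2$, one has
$m(K,\delta) \asymp d^{3/2 + 1/q}/\delta$.
\item For every $n$-dimensional subspace of $L_q$, $1 \le q \le 2$, one has $m(K,\delta) \asymp n/\delta$.
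\end{enumerate}
\end{theorem}

Thus recovering a $d \times d$ matrix in the trace norm takes order $d^{5/2}/\delta$ one-bit linear
measurements, although $O(d^2 \log(1/\delta))$ bits are enough to describe it.

For the sphere $S^{n-1}$, the argument of \cite[Theorem 3.1]{PV} gives cells of diameter $\delta$
with $O(\delta^{-4} n)$ linear hyperplanes. The dependence $\delta^{-1}$ is proposed in
\cite[Section 3.2]{PV} as the best one could hope for. Gaussian hyperplanes attain it up to a
logarithmic factor, see \cite{JLBB, BL}, and for them a logarithm is present already when $n=2$.
A variant of the grid construction removes it.

\begin{theorem}[Cells on the sphere] \label{thm:sphere}
Let $n \ge 2$ and $0 < \delta \le c$. The least number of linear hyperplanes that cut $S^{n-1}$ into
cells of Euclidean diameter at most $\delta$ is of order $n/\delta$.
\end{theorem}

\subsection{Dimension reduction}

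Our method also applies when $m$ is much smaller than $n$. Following \cite{PV}, write $d_A(x,y)$ for the
proportion of the hyperplanes that give $x$ and $y$ different signs. Fix a symmetric convex body $K$ and
an arbitrary norm $\|\cdot\|$ on $\R^n$. We call an arrangement {\em $(\delta,\eta)$-separating} if
$$
d_A(x,y) \ge \eta \quad \text{for all } x,y \in K \text{ with } \|x-y\| \ge \delta.
$$
Uniform tessellations have this property. Indeed, if $|\lambda \, d_A(x,y) - \|x-y\|_2| \le \delta$ on $K$
as in \cite[Theorem 1.10]{PV}, then the arrangement is $(2\delta, \delta/\lambda)$-separating for the Euclidean norm.
Similarly, we call an $m \times n$ matrix $T$ {\em $(\delta,\eta)$-separating} if
$$
\|Tx\|_{1/2} \le 1 \text{ for all } x \in K, \qquad
\|Tx\|_{1/2} \ge \eta \text{ for all } x \in K \text{ with } \|x\| \ge \delta.
$$

\begin{theorem}[Binary and linear dimension reduction] \label{thm:linear}
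Let $\delta > 0$ and $0 < \eta \le 1$.
\begin{enumerate}[(a)]
\item If an arrangement of $m$ hyperplanes is $(\delta,\eta)$-separating, then suitable multiples of its
normals form the rows of a $(2\delta, c\eta^2)$-separating $m \times n$ matrix.
\item If there is a $(\delta,\eta)$-separating $m \times n$ matrix, then there is a
$(2\delta, c\eta)$-separating arrangement of at most $Cm/\eta$ hyperplanes.
\end{enumerate}
\end{theorem}

None of these parameters depends on $n$, on $K$ or on the norm.

\subsection{Optimality}

The exponential factor in Theorem~\ref{thm:main}(b) cannot be replaced by an inclusion. The coordinate grid
cuts the cube into cells of $\ell_\infty$ diameter $\delta$ using $O(n/\delta)$ hyperplanes. On the other hand,
Khinchine's inequality shows that every stable body is at Banach--Mazur distance at least $c\sqrt n$ from the cube.
So stable bodies determine the optimal volume and entropy of cells for every $K$, but not always the optimal diameter.

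We do not obtain a formula for $m(K,\delta)$ that covers all norms. Nor do we determine the least size of a uniform tessellation
of a given set, since Theorem~\ref{thm:linear} does not preserve near-isometry.
The directions of our grids are found by random sampling.

\subsection{Related work: random tessellations}

The Gaussian bounds of \cite{PV} have been improved and extended by Oymak and Recht \cite{OR},
Bilyk and Lacey \cite{BL}, and Dirksen and Mendelson \cite{DM}. Their sharp form is studied by
Dirksen, Mendelson and Stollenwerk \cite{DMS} for shifted hyperplanes, and by Dirksen and Strachan \cite{DS}
on the sphere. These works analyze prescribed distributions of hyperplanes.
Lower bounds for arbitrary hyperplanes have typically come from counting cells,
as in \cite{JLBB, PV}. Theorem~\ref{thm:main} replaces this count by a bound that is attained for every convex body.

\subsection{Related work: stable laws and slicing}

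Stable projections were brought into sketching by Indyk \cite{In}, and grids with stable normals
are the hash functions of Datar, Immorlica, Indyk and Mirrokni \cite{DIIM}.
Theorem~\ref{thm:main}(a) is a uniform version of their construction.
Andoni, Krauthgamer and Razenshteyn \cite{AKR} proved that norms with constant-size randomized sketches
embed into $L_p$ for $p<1$. This is close in spirit to Theorem~\ref{thm:linear},
which concerns a single deterministic arrangement on a bounded set and preserves its dimension.

Koldobsky \cite{Ko} bounded the slicing constant for measures by the outer volume ratio to intersection bodies.
Klartag and Koldobsky \cite{KK} and Klartag and Livshyts \cite{KLi} showed that this constant can be large,
up to order $\sqrt n$, and the body we use in Theorem~\ref{thm:diameter}(a) is of the same type as theirs.
Outer volume ratios to subspaces of $L_p$ are studied in \cite{Ju, BKK}, and Kalton and Koldobsky \cite{KaKo} related
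convex intersection bodies to $L_p$, $p<1$. The auxiliary comparison of $v(K)$ and $s(K)$ in
Lemma~\ref{lem:duality} belongs to this circle of ideas. Our contribution is the link with tessellations.

\subsection{Overview of the argument}

Part (a) of Theorem~\ref{thm:main} follows from the Vapnik--Chervonenkis theorem; see Section~\ref{sec:grids}.

For part (b) we need to find a place in $K$ where the given hyperplanes are sparse. A uniformly distributed point
is useless for this, as the remark on typical cells shows. In Section~\ref{sec:base} we start from an arbitrary
measure $\nu$ on $K$ and form a {\em base point} $Y$, a combination of points of $K$ with positive $1/2$-stable
coefficients. Because the index $1/2$ is less than $1$, the combination stays in $K$ with constant probability.
Because the coefficients are stable, we control the marginal densities of $Y$ in all directions.

In Section~\ref{sec:lower} we attach an ellipsoid to the normals by means of Lewis's position \cite{Le}.
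Near $Y$, the hyperplanes extract only $O(n)$ bits from any distribution on this ellipsoid.
Ball's form of the Brascamp--Lieb inequality \cite{Ba} lets us pass from the ellipsoid to a stable body,
which is admissible on average over $\nu$. A minimax argument then removes the dependence on $\nu$.
The use of stable variables together with minimax is borrowed from the factorization theory of
Nikishin and Maurey \cite{Ma}. The remaining sections derive the applications.

\subsection{Notation}

The letters $C, c, C_0, c_0, \ldots$ stand for positive absolute constants, and $C, c$ may differ between occurrences.
We write $a \asymp b$ if $ca \le b \le Ca$. We set $\sign(0) = 1$. Convex bodies are compact and have nonempty interior,
measures are Borel, and logarithms are natural. The Euclidean unit ball is $B_2^n$, and
$\|y\|_{1/2} = (\sum_i |y_i|^{1/2})^2$. Every stable gauge satisfies
\begin{equation} \label{eq:gauge}
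\phi(x \pm y) \le \phi(x) + \phi(y), \qquad \phi(tx) = |t|^{1/2} \phi(x).
\end{equation}
The classical theorems of John, Kashin, Rogers--Shephard and Urysohn can be found in \cite{AGM}.

\section{Stable grids} \label{sec:grids}

Intersections of at most eight closed half-spaces in $\R^d$ form a class of VC dimension $O(d)$.
The uniform law of large numbers for VC classes (see \cite[Section 8.3]{Ve}) therefore gives the following.

\begin{fact}[Sampling] \label{fact:VC}
Let $g$ be a random vector in $\R^d$ and let $0<p<1$. Let $g_1, \ldots, g_N$ be independent copies of $g$,
where $N = \lceil C p^{-2} d \rceil$. With positive probability, every intersection $P$ of at most eight
closed half-spaces with $\Prob\{g \in P\} \ge p$ contains at least $pN/2$ of the points $g_j$.
\end{fact}

\begin{lemma}[Stable grid] \label{lem:grid}
Let $L$ be a stable body in $\R^n$ and let $\lambda \ge 1$. There is an arrangement of at most
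$C_1 \lambda n$ hyperplanes such that
$$
d_A(x,y) \ge c/\lambda \quad \text{for all } x,y \in \lambda L \text{ with } \|x-y\|_L \ge 1.
$$
\end{lemma}

\begin{proof}
Let $\phi$ be the gauge of $L$. There is a symmetric $1/2$-stable random vector $g$ with
$\E e^{i\ip{g}{x}} = e^{-\phi(x)}$, see \cite[Chapter 2]{ST}. For each $x$, the variable $\ip{g}{x}$ is
distributed as $\|x\|_L \, \xi$, where $\E e^{it\xi} = e^{-\sqrt{|t|}}$.
Put $p = \frac12 \Prob\{\xi \ge 1\} > 0$, and choose $C_0 \ge 1$ so that $\Prob\{|\xi| > C_0\} \le p/2$.
For $x,y$ as in the statement, the event
\begin{equation} \label{eq:good}
|\ip{g}{x}| \le C_0\lambda, \qquad |\ip{g}{y}| \le C_0\lambda, \qquad \ip{g}{x-y} \ge 1
\end{equation}
has probability at least $2p - p/2 - p/2 = p$. It is an intersection of at most five half-spaces.
By Fact~\ref{fact:VC}, there are $N \le Cn$ nonzero vectors $g_j$ such that for every such pair $x,y$,
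at least $pN/2$ of them satisfy \eqref{eq:good}.

Take the hyperplanes $\{z: \ip{g_j}{z} = t\}$ for $j \le N$ and all integers $|t| \le C_0\lambda$.
There are at most $3C_0\lambda N$ of them. If $g_j$ satisfies \eqref{eq:good}, then one of these integers satisfies
$\ip{g_j}{y} < t \le \ip{g_j}{x}$. Hence at least $pN/2$ hyperplanes separate $x$ from $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Translate $K$ so that $0 \in K$, and put $\lambda = m/(C_1 n)$. Then
$K \subseteq K-K \subseteq \lambda (C_1 L)$. If $\lambda < 1$, then $K-K \subseteq C_1 L$ and any arrangement will do.
Otherwise apply Lemma~\ref{lem:grid} to the body $C_1 L$. It provides at most $m$ hyperplanes, and every cell $Q$
satisfies $Q - Q \subseteq C_1 L$. So $Q - x \subseteq (K-K) \cap C_1 L$ for any $x \in Q$.
\end{proof}

On the sphere, the role of a family of parallel hyperplanes is played by a pencil.

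\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $G$ be a $2 \times n$ matrix with independent standard normal entries, viewed as a vector in $\R^{2n}$.
For orthonormal $u,v \in \R^n$, consider the event that all entries of the $2 \times 2$ matrix $(Gu, Gv) - I$
lie in $[-1/4,1/4]$. It is an intersection of eight half-spaces, and its probability is an absolute constant.
By Fact~\ref{fact:VC} there are matrices $G_1, \ldots, G_N$ of rank two, $N \le Cn$, such that on every two-dimensional subspace
some $G_j$ has both singular values in $[1/2, 3/2]$.

Draw $q = \lceil 6\pi/\delta \rceil$ lines through the origin of $\R^2$ at equal angles, and take their
preimages under all the $G_j$. This gives $O(n/\delta)$ linear hyperplanes. Let $x,y \in S^{n-1}$ lie in one cell,
and choose $G_j$ as above for a plane containing $x$ and $y$. The vectors $G_j x$ and $G_j y$
lie in a common closed sector of angle $\pi/q$. With $\alpha = 1/\|G_j x\|_2 \ge 2/3$ and $\beta = 1/\|G_j y\|_2$,
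it follows that $\|\alpha x - \beta y\|_2 \le 2\pi/q$. In particular $|\alpha - \beta| \le 2\pi/q$. Therefore
$\|x-y\|_2 \le 4\pi/(\alpha q) \le \delta$.

The lower bound is the usual count, cf. \cite{JLBB}. If $m \ge n$, then $m$ linear hyperplanes produce at most
$2(em/(n-1))^{n-1}$ cells of positive measure. A set of diameter $\delta$ occupies at most a fraction $(C\delta)^{n-1}$
of the sphere. Since hyperplanes can always be added, we get $\max(m,n) \ge cn/\delta$. For small $\delta$
this means that $m \ge cn/\delta$.
\end{proof}

\section{Toward Theorem~\ref{thm:main}(b): a random base point} \label{sec:base}

The next lemma produces a random point of $K$ that is unlikely to be close to any given hyperplane.
The scale of closeness in each direction is set by a measure $\nu$ of our choice.

\begin{lemma}[Base point] \label{lem:base}
Let $K$ be a convex body in $\R^n$ with $0 \in K$, and let $\nu$ be a probability measure on $K$.
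There exist a random vector $Y$ with values in $\frac12 K$ and a compact symmetric set
$\Gamma \subset \R^n \setminus \{0\}$ that meets every ray from the origin, such that for all $b \in \Gamma$,
\begin{equation} \label{eq:base}
\int |\ip{b}{x}|^{1/2} \, d\nu(x) \le 2
\qquad \text{and} \qquad
\ip{b}{Y} \text{ has density at most } 5.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu' = \frac34 \nu + \frac14 \nu_0$, where $\nu_0$ is the uniform distribution on $K$. Sample points $x_1, \ldots, x_N$
independently from $\nu'$ and set
$$
\psi(a) = \frac1N \sum_{l=1}^N |\ip{a}{x_l}|^{1/2}.
$$
These functions are equicontinuous on $S^{n-1}$. So, almost surely, they converge uniformly on $S^{n-1}$ as $N \to \infty$ to
the positive continuous function $\int |\ip{a}{x}|^{1/2} d\nu'(x)$. We may thus fix $N$ and points $x_l \in K$ so that
$$
\psi(a) > 0 \quad \text{and} \quad \psi(a) \ge \frac12 \int |\ip{a}{x}|^{1/2} \, d\nu(x) \qquad \text{for all } a \ne 0.
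$$
Then $\Gamma = \{\psi = 1\}$ has the first property in \eqref{eq:base}.

Let $\tau_1, \ldots, \tau_N$ be independent copies of $\tau = \gamma^{-2}$, where $\gamma$ is standard normal.
This is the positive $1/2$-stable law of L\'evy. It satisfies $\E e^{-s\tau} = e^{-\sqrt{2s}}$ for
$\operatorname{Re} s \ge 0$. Consequently $|\E e^{it\tau}| = e^{-\sqrt{|t|}}$, and $N^{-2} \sum_l \tau_l$ is distributed as $\tau$.
Consider
$$
W = N^{-2} \sum_{l=1}^N \tau_l x_l.
$$
For $b \in \Gamma$ we have $|\E e^{it\ip{b}{W}}| = e^{-\sqrt{|t|}\,\psi(b)} = e^{-\sqrt{|t|}}$.
Since $\int_\R e^{-\sqrt{|t|}} dt = 4$, Fourier inversion shows that $\ip{b}{W}$ has density at most $2/\pi$.

The event $N^{-2} \sum_l \tau_l \le 1/2$ has probability $\Prob\{|\gamma| \ge \sqrt2\} > 0.15$.
On this event $W \in \frac12 K$, because $K$ is convex and contains the origin.
Let $Y$ have the law of $W$ conditioned on this event. The density of $\ip{b}{Y}$ is at most $2/(0.15\pi) < 5$.
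\end{proof}

The freedom to choose $\nu$ will be exploited through a standard minimax principle.

\begin{lemma}[Minimax] \label{lem:minimax}
Let $\FF$ be a convex set of continuous functions on a compact set $K \subset \R^n$, and let $R>0$.
Assume that for every probability measure $\nu$ on $K$, some $f \in \FF$ satisfies $\int f d\nu \le R$.
Then some $f \in \FF$ satisfies $f < 2R$ everywhere on $K$.
\end{lemma}

\begin{proof}
Otherwise $\FF$ is disjoint from the open convex set $U = \{u \in C(K): \max u < 2R\}$. By the Hahn--Banach and Riesz theorems,
there is a nonzero signed measure $\nu$ with $\int u \, d\nu \le \int f d\nu$ for all $u \in U$ and $f \in \FF$.
The set $U$ is closed under subtracting nonnegative functions, so $\nu$ is positive, and we may normalize it
to be a probability measure. Taking constant functions $u$ gives $\int f d\nu \ge 2R$ for all $f \in \FF$, a contradiction.
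\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b) on arbitrary arrangements} \label{sec:lower}

\subsection{An ellipsoid and a gauge attached to the normals}

Suppose unit vectors $u_i \in \R^n$ and weights $s_i>0$ satisfy
\begin{equation} \label{eq:identity}
\sum_i s_i \, u_i u_i^{\mathsf T} = I, \qquad \text{and hence} \qquad \sum_i s_i = n.
\end{equation}
The Brascamp--Lieb inequality in Ball's form \cite{Ba} states that
$\int_{\R^n} \prod_i f(\ip{u_i}{x})^{s_i} dx \le (\int_\R f)^n$ for integrable $f \ge 0$.
For $f(t) = e^{-\sqrt{|t|}}$ this reads
\begin{equation} \label{eq:BL}
\int_{\R^n} \exp\Big( - \sum_i s_i |\ip{u_i}{x}|^{1/2} \Big) dx \le 4^n.
\end{equation}

\begin{lemma}[Lewis position] \label{lem:Lewis}
Let $b_1, \ldots, b_M$ be nonzero vectors that span $\R^n$. There are weights $s_i > 0$ with $\sum_i s_i = n$
for which the ellipsoid and the stable gauge
\begin{equation} \label{eq:E phi}
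\EE = \Big\{ x: \; \sum_{i=1}^M \frac{\ip{b_i}{x}^2}{s_i} \le n \Big\}, \qquad
\phi(x) = \frac1n \sum_{i=1}^M s_i^{1/2} |\ip{b_i}{x}|^{1/2}
\end{equation}
satisfy $N(\{\phi \le R\}, \EE) \le (4e^{R+1})^n$ for all $R>0$.
\end{lemma}

\begin{proof}
Let $T$ maximize $|\det T|$ over the compact set of matrices with $\sum_i \|Tb_i\|_2 \le n$.
Then $T$ is invertible and the constraint holds with equality. Put $s_i = \|Tb_i\|_2$ and $u_i = Tb_i/s_i$.
The function $S \mapsto \log |\det S| - n \log \sum_i \|STb_i\|_2$ is maximal at $S = I$,
and the vanishing of its derivative there is \eqref{eq:identity}.

Substitute $x = T^{\mathsf T} w$; this does not change covering numbers. In the variable $w$ we have
$\EE = \sqrt n B_2^n$ and $\phi = \frac1n \sum_i s_i |\ip{u_i}{w}|^{1/2}$. By Jensen's inequality, $\phi \le 1$ on $\EE$.
Take a maximal family of disjoint translates of $\frac12\EE$ with centers in $\{\phi \le R\}$.
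The translates of $\EE$ with the same centers cover $\{\phi \le R\}$.
Each translate of $\frac12\EE$ contains a cube of volume $1$ and, by \eqref{eq:gauge}, lies in $\{\phi \le R+1\}$.
By \eqref{eq:BL}, the latter set has volume at most $(4e^{R+1})^n$.
\end{proof}

\subsection{Entropy of the sign vector}

The next lemma is the only place in the proof where the offsets $t_i$ appear. Its conclusion does not depend on the number of hyperplanes.

\begin{lemma}[A likely sign vector] \label{lem:entropy}
Let $b_i$, $s_i$ and $\EE$ be as in Lemma~\ref{lem:Lewis}, and let $t_1, \ldots, t_M \in \R$.
Let $Y$ be a random vector with values in a set $K_0$, such that each $\ip{b_i}{Y}$ has density at most $5$.
Then for every random vector $Z$ with values in a translate of $\EE$, there is $y \in K_0$ such that the vector
$$
\big( \sign( \ip{b_i}{y+Z} - t_i ) \big)_{i \le M}
$$
takes some value with probability at least $e^{-Cn}$.
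\end{lemma}

\begin{proof}
Let $H(y)$ be the Shannon entropy of this sign vector, and let $h$ be the binary entropy function.
Set $F_i(t) = \Prob\{\ip{b_i}{Z} < t\}$. Subadditivity of entropy gives
$H(y) \le \sum_i h( F_i(t_i - \ip{b_i}{y}) )$. Using the bound on the densities, we obtain
\begin{equation} \label{eq:EH}
\E H(Y) \le 5 \sum_{i=1}^M \int_\R h(F_i(t)) \, dt.
\end{equation}

Suppose $Z \in z_0 + \EE$, and put $\sigma_i^2 = \E \ip{b_i}{Z - z_0}^2$. If $t$ is at distance $r > 2\sigma_i$ from $\ip{b_i}{z_0}$,
then $\min(F_i(t), 1-F_i(t)) \le \sigma_i^2/r^2$ by Chebyshev's inequality. Since $h(u) = h(1-u) \le C u^{3/4}$,
$$
\int_\R h(F_i(t)) \, dt \le 4\sigma_i \log 2 + C \int_{2\sigma_i}^\infty (\sigma_i/r)^{3/2} \, dr \le C \sigma_i.
$$
By the Cauchy--Schwarz inequality and the definition of $\EE$,
$$
\sum_i \sigma_i \le \Big( \sum_i s_i \Big)^{1/2} \Big( \E \sum_i \frac{\ip{b_i}{Z-z_0}^2}{s_i} \Big)^{1/2} \le n.
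$$
So \eqref{eq:EH} provides a point $y \in K_0$ with $H(y) \le Cn$. It remains to note that a discrete random variable
with entropy $H$ takes some value with probability at least $e^{-H}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We begin by choosing the origin. Since $\int_{2K} |K \cap (x-K)| \, dx = |K|^2$, we can translate $K$ so that
$S = K \cap (-K)$ has volume at least $2^{-n}|K|$. In particular $0 \in K$. The Rogers--Shephard inequality
$|K-K| \le 4^n |K|$ and a packing argument give
\begin{equation} \label{eq:cover K}
N\big( K-K, \tfrac12 K \big) \le N\big( K-K, \tfrac12 S \big) \le \frac{|2(K-K)|}{|\frac14 S|} \le 64^n.
\end{equation}
Adding hyperplanes only subdivides the cells. So we may assume that we have $M \le m+n \le 2m$ hyperplanes
whose normals span $\R^n$.

\smallskip
{\em Construction of $L$.}
Let $\nu$ be a probability measure on $K$. Take $Y_\nu$ and $\Gamma$ from Lemma~\ref{lem:base}, and write the
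hyperplanes as $\{x: \ip{b_i}{x} = t_i\}$, where $b_i \in \Gamma$ is a positive multiple of the original normal.
This does not change any signs. Let $\EE_\nu$ and $\phi_\nu$ be given by Lemma~\ref{lem:Lewis} for these $b_i$.
By \eqref{eq:base} and the Cauchy--Schwarz inequality,
$$
\int \phi_\nu \, d\nu \le \frac2n \sum_{i=1}^M s_i^{1/2} \le 2\sqrt{M/n} \le 3\sqrt{m/n}.
$$
Apply Lemma~\ref{lem:minimax} to the convex hull of all the functions $\phi_\nu$. We obtain a finite convex combination
$\phi = \sum_j \alpha_j \phi_{\nu_j}$ with $\phi \le 6\sqrt{m/n}$ on $K$.
By \eqref{eq:gauge}, $\phi \le 12 \sqrt{m/n}$ on $K-K$. Thus the stable body
$$
L = \{\phi \le 12\}
$$
is admissible.

\smallskip
{\em Finding a large cell.}
Let $\pi$ be a probability measure on $(K-K) \cap L$. Since $\int \phi \, d\pi \le 12$, one of the measures
$\nu = \nu_j$ satisfies $\int \phi_\nu \, d\pi \le 12$. By Markov's inequality, $\pi\{\phi_\nu \le 24\} \ge 1/2$.
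Lemma~\ref{lem:Lewis} covers the set $\{\phi_\nu \le 24\}$ by $e^{Cn}$ translates of $\EE_\nu$, and \eqref{eq:cover K}
covers $K-K$ by $e^{Cn}$ translates of $\frac12 K$. Hence there are $z_0, z_1 \in \R^n$ such that
$$
\pi(G) \ge e^{-Cn}, \qquad \text{where} \quad G = (z_0 + \EE_\nu) \cap (z_1 + \tfrac12 K).
$$
Let $Z'$ have the law $\pi$ conditioned on $G$, and let $Z = Z' - z_1$. Then $Z$ takes values in $\frac12 K$ and
in a translate of $\EE_\nu$. Lemma~\ref{lem:entropy}, applied with $Y = Y_\nu$, gives a point $y \in \frac12 K$ such that
$y+Z$ has one fixed sign vector with probability at least $e^{-Cn}$. By convexity, $y + Z$ always lies in $K$.
So there is a cell $Q$ with $\Prob\{y + Z \in Q\} \ge e^{-Cn}$, and
$$
\pi(Q + z_1 - y) \ge \pi(G) \cdot \Prob\{y+Z \in Q\} \ge e^{-Cn}.
$$
Theorem~\ref{thm:main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:size}}

Write $D_L = (K-K) \cap L$. In Theorem~\ref{thm:main}(a), each cell $Q$ lies in a translate of $C D_L$.
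Hence $|Q| \le C^n |D_L|$, and $N(Q,B) \le N(CB,B) \, N(D_L,B) \le e^{Cn} N(D_L,B)$. This gives both upper bounds.

For the lower bounds, consider any arrangement and let $L$ be given by Theorem~\ref{thm:main}(b).
Taking $\pi$ to be uniform on $D_L$, we find a cell with $|Q| \ge e^{-Cn} |D_L|$.
Next, let $\Lambda \subseteq D_L$ be a maximal set of points at mutual distances greater than $1$ in the norm with unit ball $B$.
It has at least $N(D_L,B)$ elements, and a translate of $B$ contains at most $3^n$ of them.
Taking $\pi$ to be uniform on $\Lambda$, we find a cell with $N(Q,B) \ge 3^{-n} e^{-Cn} N(D_L,B)$. \qed

\section{Proof of Theorem~\ref{thm:slicing} on the slicing constant}

If $L_0 \supseteq K-K$ is a stable body, then $\frac nm L_0$ is admissible. So \eqref{eq:volume} gives
$\rho(K,m) \le C \frac nm v(K)$.

For the reverse inequality, John's theorem provides an ellipsoid $\EE \subseteq K-K \subseteq \sqrt n \, \EE$.
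It is admissible because $m \ge n^{3/2}$. Let $L$ be any admissible body, and let $\phi_L$ and $\phi_\EE$ be the gauges of $L$ and $\EE$.
The stable body $L' = \{\phi_L + \phi_\EE \le 2\}$ contains $L \cap \EE$, so it is admissible too. Also
$L' \subseteq 4(L \cap \EE)$. Therefore
$$
v(K) \le \frac mn \Big( \frac{|L'|}{|K|} \Big)^{1/n} \le \frac{4m}{n} \Big( \frac{|(K-K) \cap L|}{|K|} \Big)^{1/n}.
$$
By \eqref{eq:volume}, $\rho(K,m) \ge c \frac nm v(K)$. The following lemma finishes the proof.

\begin{lemma}[Duality] \label{lem:duality}
Every convex body $K$ in $\R^n$ satisfies $v(K) \asymp s(K)$.
\end{lemma}

\begin{proof}
We first record a simple estimate. If $\phi$ is a stable gauge with measure $\mu$, and $Z$ is uniform
in the cube $[-t,t]^n$, then $\E\ip{a}{Z}^2 \le t^2$ for unit vectors $a$, and so
\begin{equation} \label{eq:cube}
\E \phi(Z) \le \sqrt t \, \mu(S^{n-1}).
\end{equation}

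Both $v(K)$ and $s(K)$ are affine invariants. Assume that $|K| = 1$ and $0 \in K$, and that $Y \in K$ is a random vector
whose marginal densities are at most $1/\beta$. For a unit vector $a$ we have $|\ip{a}{Y}| \ge \beta/4$ with probability
at least $1/2$. So every stable body $L = \{\phi \le 1\} \supseteq K-K$ satisfies
$1 \ge \E\phi(Y) \ge \frac14 \sqrt\beta \, \mu(S^{n-1})$.
By \eqref{eq:cube} with $t = \beta/64$ and Markov's inequality, $L$ contains at least half of the cube $[-t,t]^n$.
Thus $|L|^{1/n} \ge \beta/64$, which proves that $s(K) \le 64 \, v(K)$.

For the converse, assume again that $|K|=1$ and $0 \in K$, and write $s = s(K)$. Let $\FF$ be the convex set of
stable gauges with $\int_{\R^n} e^{-n\phi} \le 4^n$. Given a probability measure $\nu$ on $K$, take $Y$ and $\Gamma$ from
Lemma~\ref{lem:base}. We may apply a volume-preserving linear map to $K$, $\nu$ and $Y$, and its inverse transpose to $\Gamma$,
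since $\FF$ is invariant under such maps. So assume that the ellipsoid of least volume containing $\Gamma$ is a ball $rB_2^n$.
Every unit vector has the form $b/\|b\|_2$ with $b \in \Gamma$, so all marginals of $Y$ have density at most $5r$.
Hence $1/r \le 5s$.

By John's theorem there are contact points $ru_i \in \Gamma$ and weights $s_i$ that satisfy \eqref{eq:identity}.
The gauge $\phi(x) = \frac1n \sum_i s_i |\ip{u_i}{x}|^{1/2}$ belongs to $\FF$ by \eqref{eq:BL}. By \eqref{eq:base},
$\int \phi \, d\nu \le 2r^{-1/2} \le 5\sqrt s$.
Lemma~\ref{lem:minimax} now yields a gauge $\phi \in \FF$ with $\phi \le 10\sqrt s$ on $K$. Then $K-K \subseteq 400 s \{\phi \le 1\}$,
and the definition of $\FF$ gives $|\{\phi \le 1\}| \le (4e)^n$. Thus $v(K) \le Cs$.
\end{proof}

\section{Proof of Theorem~\ref{thm:diameter} on the diameter of cells}

Let $K$ be symmetric. If a stable body $L$ satisfies $L \subseteq K \subseteq RL$, then Lemma~\ref{lem:grid}
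for the body $\delta L$ and $\lambda = R/\delta$ gives
\begin{equation} \label{eq:upper diam}
m(K,\delta) \le CRn/\delta.
\end{equation}
In the other direction, a cell of diameter at most $\delta$ has volume at most $\delta^n|K|$. So
\begin{equation} \label{eq:lower diam}
\rho(K,m) \le \delta \qquad \text{for } m = \max(m(K,\delta), n).
\end{equation}
Part (c) follows from \eqref{eq:upper diam} with $L=K$, together with \eqref{eq:lower diam} and \eqref{eq:counting}.
The upper bound in part (a) follows from \eqref{eq:upper diam} and John's theorem.
What remains will come from the next lemma.

\begin{lemma}[Small bodies with many distant points] \label{lem:spiky}
Let $K$ be a symmetric convex body with $rB_2^n \subseteq K \subseteq B_2^n$ and $|K|^{1/n} \le C_0 r/\sqrt n$.
Assume that some random vector $X \in K$ satisfies
\begin{equation} \label{eq:spread}
\E |\ip{a}{X}|^{1/2} \ge c_0 n^{-1/4}, \qquad a \in S^{n-1}.
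\end{equation}
Then $m(K,\delta) \asymp n/(r\delta)$ for $0 < \delta \le c$. The constants depend only on $C_0$ and $c_0$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:upper diam} with $L = rB_2^n$. For the lower bound, let $m$ be as in \eqref{eq:lower diam}
and let $L$ be admissible, with gauge $\phi$ and measure $\mu$. Then
$$
\sqrt{m/n} \ge \E \phi(X) \ge c_0 n^{-1/4} \mu(S^{n-1}).
$$
Put $t = \min\big( r/\sqrt n, \; c_0^2 \sqrt n/(4m) \big)$. The cube $[-t,t]^n$ lies in $K$.
By \eqref{eq:cube} and Markov's inequality, at least half of it lies in $L$. So $|(K-K) \cap L|^{1/n} \ge t$.
Now \eqref{eq:volume} and \eqref{eq:lower diam} give
$$
\delta \ge \rho(K,m) \ge c \min\Big( 1, \frac{n}{rm} \Big).
$$
For small $\delta$ this forces $m \ge cn/(r\delta) > n$, and then $m = m(K,\delta)$.
\end{proof}

By H\"older's inequality, \eqref{eq:spread} holds whenever $\E\ip{a}{X}^2 = 1/n$ and $\E|\ip{a}{X}| \ge c/\sqrt n$
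for all unit vectors $a$. We check these conditions in two examples.

\smallskip
{\em The worst case.}
By Kashin's theorem there is an orthogonal matrix $U$ such that $\|a\|_1 + \|Ua\|_1 \ge c\sqrt n \|a\|_2$ for all $a \in \R^n$.
Let $x_1, \ldots, x_{2n}$ be the coordinate vectors and the rows of $U$. Let $K$ be the convex hull of the points $\pm x_j$,
and let $X$ be uniformly distributed on these points. The two moment conditions hold, and $rB_2^n \subseteq K \subseteq B_2^n$
with $r = n^{-1/2}$. By Carath\'eodory's theorem, $K$ is covered by $\binom{4n}{n}$ simplices, each spanned by the origin and
$n$ unit vectors. Each has volume at most $1/n!$, so $|K|^{1/n} \le C/n$.
Lemma~\ref{lem:spiky} gives $m(K,\delta) \asymp n^{3/2}/\delta$, which completes part (a).

\smallskip
{\em Schatten norms.}
Here $n = d^2$, the Euclidean norm is the Frobenius norm, and $rB_2^n \subseteq K \subseteq B_2^n$ with $r = d^{1/2 - 1/q}$.
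A $d \times d$ standard Gaussian matrix $G$ has expected operator norm at most $2\sqrt d$. Hence
$\E \sup_{x \in K} \ip{G}{x} \le 2 d^{1-1/q} \sqrt d = 2r\sqrt n$, and Urysohn's inequality gives $|K|^{1/n} \le Cr/\sqrt n$.

Let $X = uv^{\mathsf T} \in K$, where $u$ and $v$ are independent and uniform in $\{\pm d^{-1/2}\}^d$.
For a matrix $a$ of unit Frobenius norm, $\E\ip{a}{X}^2 = 1/n$. Two applications of Khinchine's inequality give
$\E\ip{a}{X}^4 \le 9/n^2$, so $\E|\ip{a}{X}| \ge c/\sqrt n$ by H\"older's inequality.
Lemma~\ref{lem:spiky} gives $m(K,\delta) \asymp d^{3/2+1/q}/\delta$, which is part (b). \qed

\section{Proof of Theorem~\ref{thm:linear} on dimension reduction}

(a) Let $a_1, \ldots, a_m$ be the normals, and let $K_\delta = \{z \in K: \|z\| \ge 2\delta\}$.
Let $\FF$ be the convex set of functions
$$
f(x) = \sum_{i=1}^m w_i |\ip{a_i}{x}|^{1/2}, \qquad w_i \ge 0,
$$
such that $f \ge \eta/2$ on $K_\delta$.

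Given a probability measure $\nu$ on $K$, take $Y$ and $\Gamma$ from Lemma~\ref{lem:base},
and let $b_i \in \Gamma$ be a positive multiple of $a_i$. For $z \in K_\delta$, the points $Y$ and $Y + z/2$ lie in $K$
at distance at least $\delta$. The $i$-th hyperplane separates them only if $\ip{b_i}{Y}$ falls into a fixed interval
of length $|\ip{b_i}{z}|/2$. Using \eqref{eq:base} and the inequality $\min(1,u) \le \sqrt u$, we get
$$
\eta \le \E d_A(Y, Y+z/2) \le \frac1m \sum_{i=1}^m \min\Big( 1, \frac52 |\ip{b_i}{z}| \Big)
\le \frac2m \sum_{i=1}^m |\ip{b_i}{z}|^{1/2}.
$$
Thus $f(x) = \frac1m \sum_i |\ip{b_i}{x}|^{1/2}$ belongs to $\FF$, and $\int f d\nu \le 2$ by \eqref{eq:base}.

By Lemma~\ref{lem:minimax}, some $f \in \FF$ is bounded by $4$ on $K$. Let $w_i$ be its weights, and let $T$ be the matrix with rows
$(w_i/4)^2 a_i$. Then $\|Tx\|_{1/2} = (f(x)/4)^2$. This is at most $1$ on $K$ and at least $\eta^2/64$ on $K_\delta$.

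\smallskip
(b) Apply Lemma~\ref{lem:grid} in $\R^m$ to the stable body $L = \{y: \|y\|_{1/2} \le \eta\}$ with $\lambda = 1/\eta$.
Note that $T(K) \subseteq \lambda L$. If $x,y \in K$ and $\|x-y\| \ge 2\delta$, then $(x-y)/2$ belongs to $K$ and has norm at least $\delta$.
So $\|Tx - Ty\|_L \ge 2$, and a proportion at least $c\eta$ of the hyperplanes separates $Tx$ from $Ty$.
Take the preimages of these hyperplanes under $T$. A preimage that is empty or equal to $\R^n$ separates no points,
and we discard it. At most $C_1 m/\eta$ hyperplanes remain, and they form a $(2\delta, c\eta)$-separating arrangement. \qed

\end{document}
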